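\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\dH}{d_{\mathcal{H}_2}}
\newcommand{\CVG}{VG_c(r,\theta,\sigma)}

\title{\textbf{A short proof of the optimal six moment theorem\\ on the second Wiener chaos}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ belong to the second Wiener chaos and let $Y$ be a centered Variance--Gamma random variable with the same variance. Azmoodeh, Eichelsbacher and Th\"ale showed that the smooth Wasserstein distance between $F$ and $Y$ is comparable to the largest difference between their cumulants of order at most six. We give an elementary proof of this theorem. Both laws are convolutions of centered Gamma laws, so each is described by a measure on the scale parameters. One Hermite interpolation estimate for the difference of these measures yields the upper and the lower bound. The proof needs no Stein equation, Malliavin calculus, operator theory or analytic continuation. We also determine the order of the distance when the variance of $F$ is arbitrary.
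\end{abstract}

\noindent\textbf{Keywords}: Cumulant, Hermite interpolation, infinite divisibility, six moment theorem, smooth Wasserstein distance, Variance--Gamma approximation, Wiener chaos\\
\textbf{MSC 2020}: 60F05, 60E07, 60G15, 62E17

\section{Introduction and results}

\subsection{Motivation and earlier work}

The centered Variance--Gamma (VG) distribution $\CVG$, with parameters $r>0$, $\theta\in\R$ and $\sigma>0$, is the law of
\begin{equation}\label{eq:VG}
Y=\theta(W-r)+\sigma\sqrt{W}\,N,
\end{equation}
where $W$ is chi-squared with $r$ degrees of freedom ($r$ need not be an integer) and $N$ is an independent standard Gaussian variable. The Laplace law and the law of a product of two independent centered Gaussian variables are examples; see the survey \cite{FGS}.

On a fixed Wiener chaos, a few cumulants $\kappa_k$ often govern the distance to a target law. The model result is the fourth moment theorem of Nualart and Peccati \cite{NuP}: a sequence $(F_n)$ with unit variance in a chaos of order at least two is asymptotically Gaussian exactly when $\kappa_4(F_n)\to0$. Nourdin and Peccati first bounded the total variation distance by a multiple of $\sqrt{\kappa_4(F_n)}$ \cite{NP09}, and later identified its exact order as $\max\{|\kappa_3(F_n)|,\kappa_4(F_n)\}$ \cite{NP15}. For Gamma targets and the second chaos $\mathscr{H}_2$, the corresponding sharp result is due to Azmoodeh, Eichelsbacher and Knichel \cite{AEK}. It is stated for the smooth Wasserstein distance
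\[
\dH(F,Y):=\sup_{h\in\mathcal{H}_2}\big|\E[h(F)]-\E[h(Y)]\big|,
\]
where $\mathcal{H}_2$ consists of all $h\in C^1(\R)$ such that $h$ and $h'$ are both $1$-Lipschitz.

For a VG target $Y$ and $F\in\mathscr{H}_2$, the relevant quantity is
\[
\M(F):=\max_{2\le k\le 6}\big|\kappa_k(F)-\kappa_k(Y)\big|.
\]
The Malliavin--Stein bounds of Eichelsbacher and Th\"ale \cite{ET}, combined with the Stein factors of Gaunt \cite{Gau}, give the Wasserstein rate $\sqrt{\M(F)}$. Barman, Ichiba and Vellaisamy \cite{BIV} obtained cumulant bounds for the larger class of bilateral Gamma targets from a Stein equation of integral type. The sharp rate $\M(F)$ for $\dH$ is the main theorem of Azmoodeh, Eichelsbacher and Th\"ale \cite{AET}. Their upper bound rests on estimates for the Bessel-type solution of the Stein equation, on compactness and spectral properties of the solution operator, on the Fredholm alternative, and on identities for iterated Gamma operators. Their lower bound is a separate argument in the complex plane. We know of no other proof. The purpose of this note is to derive both bounds from two short lemmas.

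\subsection{Statement of the main result}

\begin{thm}[\textbf{Optimal six moment theorem}]\label{thm:main}
Let $Y\sim\CVG$ with $r>0$, $\theta\in\R$ and $\sigma>0$.
\begin{itemize}
\item[(a)] There is $C_2=C_2(\theta,\sigma)$ such that $\dH(F,Y)\le C_2\,\M(F)$ for every $F\in\mathscr{H}_2$.
\item[(b)] For each $V>0$ there is $C_1=C_1(r,\theta,\sigma,V)>0$ such that $\dH(F,Y)\ge C_1\,\M(F)$ for every $F\in\mathscr{H}_2$ with $\E[F^2]\le V$.
\end{itemize}
In particular, with constants depending only on $r$, $\theta$ and $\sigma$,
\begin{equation}\label{eq:main}
C_1\,\M(F)\le\dH(F,Y)\le C_2\,\M(F)
\qquad\text{for all $F\in\mathscr{H}_2$ with }\E[F^2]=\E[Y^2].
\end{equation}
\end{thm}

The estimate \eqref{eq:main} is \cite[Theorem 1.1]{AET}. There the condition $\E[F^2]=\E[Y^2]$ appears in the abstract and is used in the proof, although the statement does not repeat it. The lower bound is false without a restriction on the variance. Indeed, for $F_n=n(N^2-1)$ the quantity $\M(F_n)$ grows like $n^6$, while $\dH(F_n,Y)\le\E|F_n|+\E|Y|=O(n)$. The version that holds on the whole chaos is the following.

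\begin{cor}\label{cor:all}
There are $c_1,c_2>0$, depending only on $r$, $\theta$ and $\sigma$, such that for every $F\in\mathscr{H}_2$,
\[
c_1\min\Big\{\M(F),\,1+\sqrt{\E[F^2]}\Big\}\le\dH(F,Y)\le c_2\min\Big\{\M(F),\,1+\sqrt{\E[F^2]}\Big\}.
\]
\end{cor}

Some comments on the proof and on the origin of its ingredients follow.

\begin{rem}
\begin{itemize}
\item[(a)] We write $\E[h(F)]-\E[h(Y)]$ as the integral of a function $\psi_h$ against a signed measure $\nu$ whose moments are the normalized cumulant differences. The main observation is that $\|\psi_h''\|_\infty\le\|h''\|_\infty$. Two derivatives suffice to approximate $\psi_h$ by a polynomial of degree five, with an error dominated by a non-negative polynomial $Q$ of degree six. The error thus enters linearly, and no square root arises.

\item[(b)] Joining two infinitely divisible laws by the segment between their characteristic exponents is a method of Houdr\'e, P\'erez-Abreu and Surgailis \cite{HPS}, and Lemma \ref{lem:identity} is a form of their interpolation formula. Autran \cite{Aut} recently combined that formula with Taylor expansions in the position of the atoms of a L\'evy measure, for laws with a smoothing Gaussian factor. We expand in the scale of the Gamma factors instead, and need no smoothing.

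\item[(c)] The polynomial $Q$ comes from Azmoodeh, Peccati and Poly \cite{APP}. Arras, Azmoodeh, Poly and Swan \cite{AAPS} compared it with the squared distance to its nearest zero, as we do, and obtained $2$-Wasserstein bounds with a square root. Interpolation at double nodes is Markov's classical device for the error of Gaussian quadrature; see \cite{Dav}.

\item[(d)] The lower bound starts, as in \cite{AEK,AET}, from the logarithms of the characteristic functions. We then stay on the real line and absorb a Taylor remainder, using the same lemma that gives the upper bound.
\end{itemize}
\end{rem}

\section{Background material}\label{sec:background}

\subsection{Series of centered Gamma variables}

We write $\phi_X$ for the characteristic function of $X$. With the principal branch of the logarithm, put
\[
g(y):=-\log(1-iy)-iy,\qquad y\in\R .
\]
Then $g(0)=g'(0)=0$ and $g''(y)=-(1-iy)^{-2}$. Hence $|g(y)|\le y^2/2$. Moreover $\operatorname{Re}g\le0$, and $g(y)=\sum_{k\ge2}(iy)^k/k$ for $|y|<1$. If $\gamma$ is a Gamma variable with shape $p>0$ and scale $1$, then $\E[e^{iy(\gamma-p)}]=e^{p\,g(y)}$.

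Let $\mu=\sum_jp_j\delta_{x_j}$, with $p_j>0$, be a discrete measure with bounded support and $\int x^2\,\mu(dx)<\infty$. For independent Gamma variables $\gamma_j$ with shapes $p_j$ and scale $1$, the series $X=\sum_jx_j(\gamma_j-p_j)$ converges in $L^2$. It is centered, and
\begin{equation}\label{eq:mu}
\phi_X(t)=\exp\Big(\int g(tx)\,\mu(dx)\Big),\qquad
\kappa_k(X)=(k-1)!\int x^k\,\mu(dx)\quad(k\ge2).
\end{equation}
The second formula follows from the first by expanding $g$ for small $t$. Up to the map $x\mapsto1/x$, the measure $\mu$ is the Thorin measure of $X$; see \cite{Bon}.

\subsection{The second Wiener chaos and the Variance--Gamma law}

We need a single fact about the second chaos \cite[Proposition 2.7.13]{NP12}: every $F\in\mathscr{H}_2$ has the law of $\sum_{j\ge1}c_j(N_j^2-1)$, where the $N_j$ are independent standard Gaussian variables and $\sum_jc_j^2<\infty$. Since $N_j^2/2$ is a Gamma variable with shape $1/2$, formula \eqref{eq:mu} holds for $F$ with
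\[
\mu_F:=\frac12\sum_{j:\,c_j\ne0}\delta_{2c_j}.
\]
As $\E[F^2]=2\sum_jc_j^2$, every atom $x$ of $\mu_F$ satisfies $x^2\le2\,\E[F^2]$.

For the target, let $a:=\theta+\sqrt{\theta^2+\sigma^2}>0$ and $b:=\theta-\sqrt{\theta^2+\sigma^2}<0$. Conditioning on $W$ in \eqref{eq:VG} gives
\[
\phi_Y(t)=e^{-ir\theta t}(1-2i\theta t+\sigma^2t^2)^{-r/2}=\exp\Big(\frac r2\,g(at)+\frac r2\,g(bt)\Big),
\]
because $a+b=2\theta$ and $ab=-\sigma^2$. So \eqref{eq:mu} holds for $Y$ with
\[
\mu_Y:=\frac r2\,(\delta_a+\delta_b).
\]

Finally, set $L_F(t):=\int g(tx)\,\mu_F(dx)$, $L_Y(t):=\int g(tx)\,\mu_Y(dx)$ and $\nu:=\mu_F-\mu_Y$. The measure $x^2\nu(dx)$ has finite total variation and bounded support, so every $C^2$ function with a double zero at the origin is $\nu$-integrable. By \eqref{eq:mu},
\begin{equation}\label{eq:moments}
\int x^k\,\nu(dx)=\frac{\kappa_k(F)-\kappa_k(Y)}{(k-1)!},
\qquad\text{so that}\qquad
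\Big|\int x^k\,\nu(dx)\Big|\le\M(F)\quad(2\le k\le6).
\end{equation}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Throughout, $C$ denotes a positive constant that depends only on $a$ and $b$ and is not necessarily the same at each occurrence.

\subsubsection{A quadrature estimate}

\begin{lem}\label{lem:quad}
Let $I\subseteq\R$ be an interval containing $a$, $b$ and all atoms of $\mu_F$. Let $\psi:\R\to\mathbb{C}$ be of class $C^2$, with $\psi(0)=\psi'(0)=0$ and $|\psi''(x)|\le A(1+x^4)$ for $x\in I$. Then
\[
\Big|\int\psi\,d\nu\Big|\le C\,A\,\M(F).
\]
\end{lem}

\begin{proof}
By homogeneity we may take $A=1$. Note that $0\in I$. Let $P$ be the polynomial of degree at most five that has the same value and the same derivative as $\psi$ at the three nodes $0$, $a$, $b$. It is a combination of $x^2,\dots,x^5$. Its coefficients are fixed linear functions of $\psi(a),\psi'(a),\psi(b),\psi'(b)$, and are therefore bounded by $C$. By \eqref{eq:moments},
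\begin{equation}\label{eq:P}
\Big|\int P\,d\nu\Big|\le C\,\M(F).
\end{equation}

The remainder $R:=\psi-P$ has a double zero at each node, and $|R''(x)|\le C(1+x^4)$ on $I$. Fix $x\in I$ and let $z$ be a node nearest to $x$. Taylor's formula at $z$ gives
\[
|R(x)|\le C(1+x^4)(x-z)^2.
\]
Each of the two other nodes $w$ satisfies $|x-w|\ge|z-w|/2\ge\min\{a,|b|\}/2$, and hence $1+|x|\le1+|w|+|x-w|\le C|x-w|$. Consequently
\[
|R(x)|\le C\,Q(x),\qquad\text{where }Q(x):=x^2(x-a)^2(x-b)^2 .
\]
Both $R$ and $Q$ vanish on the support of $\mu_Y$, and $Q$ is a combination of $x^2,\dots,x^6$. Using \eqref{eq:moments} again,
\[
\Big|\int R\,d\nu\Big|=\Big|\int R\,d\mu_F\Big|\le C\int Q\,d\mu_F=C\int Q\,d\nu\le C\,\M(F).
\]
Adding \eqref{eq:P} finishes the proof.
\end{proof}

\subsubsection{An interpolation identity}

For $s\in[0,1]$, the function $e^{sL_F+(1-s)L_Y}$ is a characteristic function, by \eqref{eq:mu} applied to $s\mu_F+(1-s)\mu_Y$. The average over $s$ is continuous, positive definite and equal to $1$ at the origin. So there is a random variable $Z$ with
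\begin{equation}\label{eq:Z}
\phi_Z(t)=\int_0^1e^{sL_F(t)+(1-s)L_Y(t)}\,ds .
\end{equation}
Evaluating the integral, we get
\begin{equation}\label{eq:difference}
\phi_F(t)-\phi_Y(t)=\phi_Z(t)\big(L_F(t)-L_Y(t)\big)=\int\phi_Z(t)\,g(tx)\,\nu(dx).
\end{equation}
Let $G$ be a Gamma variable with shape $2$ and scale $1$, independent of $Z$. The reason for this choice is that $\E[e^{iyG}]=(1-iy)^{-2}=-g''(y)$.

\begin{lem}\label{lem:identity}
Let $h:\R\to\mathbb{C}$ be of class $C^2$ with $h''$ bounded. Define $\psi_h\in C^2(\R)$ by
\[
\psi_h(0)=\psi_h'(0)=0,\qquad\psi_h''(x)=\E[h''(Z+xG)].
\]
Then
\begin{equation}\label{eq:identity}
\E[h(F)]-\E[h(Y)]=\int\psi_h\,d\nu .
\end{equation}
\end{lem}

\begin{proof}
For $h(z)=e^{itz}$ we have $\psi_h''(x)=t^2\phi_Z(t)g''(tx)$, so $\psi_h(x)=\phi_Z(t)g(tx)$. In this case \eqref{eq:identity} is \eqref{eq:difference}.

Now let $h$ be arbitrary. Since $F$ and $Y$ are centered, Taylor's formula at $0$ shows that the left side of \eqref{eq:identity} minus the right side equals
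\[
\int_0^1(1-u)\Big(\E\big[F^2h''(uF)\big]-\E\big[Y^2h''(uY)\big]-\int\E\big[h''(Z+uxG)\big]\,x^2\,\nu(dx)\Big)\,du .
\]
This has the form $\int h''\,dm$ for a finite signed measure $m$ that does not depend on $h$. By the first step, the Fourier transform of $m$ vanishes at every $t\neq0$, and by continuity also at $0$. Hence $m=0$.
\end{proof}

\subsubsection{The upper bound}

If $h\in C^2(\R)$ and $|h''|\le1$, then $|\psi_h''|\le1$. Lemma \ref{lem:identity} and Lemma \ref{lem:quad}, with $I=\R$ and $A=1$, give
\[
\big|\E[h(F)]-\E[h(Y)]\big|\le C\,\M(F).
\]
If $h'$ is only $1$-Lipschitz, apply this to the smooth function $h_\varepsilon(x):=\E[h(x+\varepsilon N)]$, which satisfies $|h_\varepsilon''|\le1$ and $|h_\varepsilon-h|\le\varepsilon^2/2$, and let $\varepsilon\to0$. This proves part (a).\hfill$\Box$

\subsubsection{The lower bound}

Write $d:=\dH(F,Y)$. Increasing $V$ if necessary, we may assume that $V\ge\max\{1,\E[Y^2]\}$. Put $K:=\max\{\sqrt{2V},a,|b|\}$, so that $[-K,K]$ contains all atoms of $\mu_F$ and $\mu_Y$.

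Let $|t|\le V^{-1/2}$. Then $L_F(t)$ and $L_Y(t)$ have non-positive real part and modulus at most $Vt^2/2\le1/2$. Since $|e^w-1|\le|w|$ when $\operatorname{Re}w\le0$, formula \eqref{eq:Z} gives $|\phi_Z(t)|\ge1/2$. The functions $\cos(tx)$ and $\sin(tx)$ belong to $\mathcal{H}_2$, so \eqref{eq:difference} yields
\begin{equation}\label{eq:logs}
|L_F(t)-L_Y(t)|\le2\,|\phi_F(t)-\phi_Y(t)|\le4d .
\end{equation}

Next, consider
\[
\rho(y):=g(y)-\sum_{k=2}^6\frac{(iy)^k}{k},\qquad
T(t):=\sum_{k=2}^6\frac{\kappa_k(F)-\kappa_k(Y)}{k!}\,(it)^k .
\]
We have $\rho(0)=0$ and $\rho'(y)=-iy^6/(1-iy)$, whence $|\rho''(y)|\le7|y|^5$ for all real $y$. Thus $\psi(x):=\rho(tx)$ satisfies $|\psi''(x)|\le7K|t|^7x^4$ on $I=[-K,K]$. By \eqref{eq:moments} and Lemma \ref{lem:quad},
\begin{equation}\label{eq:remainder}
\big|L_F(t)-L_Y(t)-T(t)\big|=\Big|\int\rho(tx)\,\nu(dx)\Big|\le CK|t|^7\,\M(F).
\end{equation}

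Let $0<\delta\le V^{-1/2}\le1$. The polynomial $u\mapsto T(\delta u)$ has a coefficient of modulus at least $\delta^6\M(F)/6!$. All norms on the polynomials of degree at most six are equivalent. Hence, for an absolute constant $c>0$, \eqref{eq:logs} and \eqref{eq:remainder} give
\[
c\,\delta^6\,\M(F)\le\sup_{|u|\le1}|T(\delta u)|\le4d+CK\delta^7\,\M(F).
\]
With $\delta:=\min\{V^{-1/2},\,c/(2CK)\}$, the last term is at most half of the left side. Therefore $d\ge c\,\delta^6\,\M(F)/8$, which proves part (b).\hfill$\Box$

\begin{rem}
\begin{itemize}
\item[(a)] The upper bound did not use $|h'|\le1$, and the lower bound used only sines and cosines of frequency at most one. So Theorem \ref{thm:main} also holds for Zolotarev's metric $\zeta_2$, and for the smooth Wasserstein distance of any order $k\ge2$.
\item[(b)] Let $\mu_Y$ be any measure with finitely many distinct non-zero atoms $a_1,\dots,a_n$. The same proof gives Theorem \ref{thm:main} for the corresponding target $Y$, with constants depending on $\mu_Y$ and with $\M(F)$ formed from the cumulants of orders $2,\dots,2n+2$. One uses the weight $1+x^{2n}$, an interpolant of degree $2n+1$, and $Q(x)=x^2\prod_j(x-a_j)^2$. The sums defining $\rho$ and $T$ stop at $2n+2$, and $|\rho''(y)|\le(2n+3)|y|^{2n+1}$. The case $n=1$ contains the Gamma theorem of \cite{AEK}, and $n=2$ covers all centered bilateral Gamma targets.
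\end{itemize}
\end{rem}

\subsection{Proof of Corollary \ref{cor:all}}

Put $v:=\E[F^2]$ and $v_0:=\E[Y^2]$. The upper bound follows from Theorem \ref{thm:main}(a) and the estimate $\dH(F,Y)\le\E|F|+\E|Y|\le\sqrt v+\sqrt{v_0}$.

For the lower bound, let $V:=64(1+\sqrt{v_0})^2$. If $v\le V$, apply Theorem \ref{thm:main}(b). Suppose that $v>V$. Since $\kappa_4(F)=48\sum_jc_j^4\le12v^2$, we have $\E[F^4]\le15v^2$. H\"older's inequality then gives $\E|F|\ge v^{3/2}/\sqrt{\E[F^4]}\ge\sqrt v/4$. Testing with $h(x)=\sqrt{1+x^2}\in\mathcal{H}_2$, we obtain
\[
\dH(F,Y)\ge\E|F|-1-\E|Y|\ge\frac{\sqrt v}{4}-1-\sqrt{v_0}\ge\frac{\sqrt v}{8}\ge\frac{1+\sqrt v}{16}.
\]
This is the required bound.\hfill$\Box$

\end{document}
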